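\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Time-independent bounds for the KP-I equation]{Optimal time-independent bounds for the KP-I initial-value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E^\sigma(\R^2)$, $\sigma\geq1$, be the Sobolev scale built on the energy space of the KP-I equation. We show that the solution $u$ with data $\phi\in\E^\sigma$, of any size, satisfies
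\[
\sup_{t\in\R}\|u(t)\|_{\E^\sigma}\leq C_\sigma(1+\|\phi\|_{L^2})^{2\sigma}\|\phi\|_{\E^\sigma},
\]
and that the exponent $2\sigma$ cannot be lowered. Moreover, the high-frequency tail of every finite-energy solution is small uniformly in time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the size, for large times, of real-valued solutions of the KP-I initial-value problem
\begin{equation}\label{kp}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0\quad\text{on }\R^2_{x,y}\times\R_t;\\
u(0)=\phi.
\end{cases}
\end{equation}

The problem cannot be solved by Picard iteration in Sobolev spaces \cite{MST1}. The first global well-posedness results \cite{MST2}, \cite{Ke} used a conservation law above the energy, and the energy space itself was reached by Ionescu, Kenig, and Tataru \cite{IKT}. Later work lowered the regularity in the local theory to $H^{s,0}$, $s>1/2$ (see \cite{GPW}, \cite{Gu}, \cite{KSS}), gave unconditional global well-posedness at and above the energy level \cite{GM}, and treated the torus \cite{BR}.

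Let $(\xi,\mu)$ be dual to $(x,y)$. For real $\sigma\geq1$, let $\E^\sigma$ be the space of real functions with finite norm
\[
\|\phi\|_{\E^\sigma}=\big\|(1+|\xi|)^{\sigma-1}(1+|\xi|+|\mu/\xi|)\,\widehat\phi\,\big\|_{L^2},
\]
and let $\E^\infty=\bigcap_\sigma\E^\sigma$. We use Theorem 1.1 of \cite{IKT}, which states the following. If $\phi\in\E^\infty$ then \eqref{kp} has a unique solution $u\in C(\R:\E^\infty)$. For each $T$ the map $\phi\mapsto u$ extends to a continuous map $\E^1\to C([-T,T]:\E^1)$; this defines the solution for $\phi\in\E^1$. The mass and the energy
\begin{equation}\label{cons}
\int_{\R^2}u^2,\qquad\int_{\R^2}(\partial_xu)^2+(\partial_x^{-1}\partial_yu)^2-u^3/3
\end{equation}
are conserved. Finally, for $\phi\in\E^\infty$ and $\sigma=1,2,\ldots$,
\begin{equation}\label{old}
\sup_{|t|\leq T}\|u(t)\|_{\E^\sigma}\leq C(T,\sigma,\|\phi\|_{\E^\sigma}).
\end{equation}

For $\sigma>1$ the bound \eqref{old} comes from iterating a local estimate, which allows exponential growth in $T$. Our main theorem removes the dependence on $T$. We write $u_{>N}$ for the part of $u$ with $|\xi|>N$.

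\begin{theorem}\label{main}
Let $\phi\in\E^1$ and let $u$ be the solution of \eqref{kp}.

(a) If $\sigma\geq1$ and $\phi\in\E^\sigma$ then
\begin{equation}\label{new}
\sup_{t\in\R}\|u(t)\|_{\E^\sigma}\leq C_\sigma(1+\|\phi\|_{L^2})^{2\sigma}\|\phi\|_{\E^\sigma}.
\end{equation}

(b) If $\sigma\geq1$ then, uniformly for $\phi$ in compact subsets of $\E^\sigma$,
\[
\lim_{N\to\infty}\,\sup_{t\in\R}\|u_{>N}(t)\|_{\E^\sigma}=0.
\]

(c) For every $\sigma\geq0$,
\begin{equation}\label{newx}
\sup_{t\in\R}\big\||\partial_x|^\sigma u(t)\big\|_{L^2}\leq C_\sigma\Big(\big\||\partial_x|^\sigma\phi\big\|_{L^2}+\|\phi\|_{L^2}^{2\sigma+1}\Big).
\end{equation}
\end{theorem}

Part (b) is new also for $\sigma=1$: no finite-energy solution sends energy to infinite $x$-frequency. Our second theorem shows that \eqref{new} gives the best possible time-independent constant in \eqref{old}, and that there is no such bound in the isotropic Sobolev spaces.

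\begin{theorem}\label{sharp}
(a) For $\sigma\geq1$ and $R>0$,
\[
\sup\big\{\|u(t)\|_{\E^\sigma}:\ t\in\R,\ \phi\in\E^\infty,\ \|\phi\|_{\E^\sigma}\leq R\big\}\approx_\sigma R+R^{2\sigma+1}.
\]

(b) For every $n\geq1$, $\sigma>0$, and $R>0$,
\[
\sup\big\{\||\partial_y|^\sigma u(t)\|_{L^2}:\ t\in\R,\ \phi\in\E^\infty\cap H^\infty,\ \|\phi\|_{H^n(\R^2)}\leq R\big\}=\infty.
\]
\end{theorem}

In particular, among the norms $H^{s_1,s_2}$ with $s_1,s_2\geq0$, those that obey a time-independent a priori bound are exactly those with $s_2=0$. We do not decide whether derivatives of higher order in $y$ stay bounded for a fixed smooth solution of finite energy.

To our knowledge, time-independent bounds above the energy level were known on $\R^2$ only under additional hypotheses. The conservation law used in \cite{MST2}, \cite{Ke} controls the $\E^2$ norm provided $\partial_x^{-2}\partial_y^2\phi\in L^2$. The higher formal conservation laws contain more negative powers of $\partial_x$, and it is difficult to give them a meaning on $\R^2$ (see \cite{MST2}, \cite{KTz}). Small localized data are treated in \cite{HIT}. For one-dimensional integrable equations, conserved quantities that control general Sobolev norms were built from the scattering problem in \cite{KVZ} and \cite{KT}. We follow that general idea, but work with a whole scattering operator instead of a determinant.

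We describe the proof. After a change of normalization, $u$ becomes the potential $q$ in the Schr\"odinger equation $i\partial_y\psi=-\partial_x^2\psi+q\psi$, where $y$ plays the role of time. It is classical that the scattering operator $\Sc(q)$ of this equation evolves under KP-I by conjugation with the Airy group \cite{Dr}, \cite{ZS}, \cite{Ma}, \cite{Zh}. So the modulus of the Fourier kernel of $\Sc(q)-1$ is conserved. To first order in $q$ this kernel is a multiple of $\widehat q(k-l,l^2-k^2)$. We show that its $L^2$ norm on $\{|k-l|\approx N\}$ is comparable, in the sense of frequency envelopes, to $N^{-1/2}$ times the $L^2$ norm of $q$ at frequency $N$, as long as $N\gg\|q\|_{L^2}^2$.

The difficulty is that we control no decay of $q$ beyond $q\in L^2$. Such potentials are of long range, and Schatten bounds based on the Dyson series, such as those of \cite{FLLS}, do not apply. We use two ideas instead. The first is a Hilbert--Schmidt estimate, from above and from below, for the derivative of $\Sc$ at a band-limited potential. It is proved with interaction Morawetz identities, as in \cite{PV}, \cite{CGT}, and with a bootstrap on translated bilinear norms in the spirit of \cite{IT}. The second idea is to prove this estimate also for complex potentials whose imaginary part is an $x$-derivative. Complex translation in $x$ then shows that frequency $M$ of $q$ affects frequency $N$ of $\Sc(q)$ with a factor $\exp[(C\|q\|_{L^2}^2-cN)/M]$. In this way the very low frequencies, which are not perturbative, can be summed.

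Section \ref{notation} fixes the notation. In section \ref{global} we state the dyadic estimates and deduce the properties of $\Sc(q)$, and in section \ref{proofmain} we prove Theorem \ref{main}. Section \ref{bilinear} contains the bilinear and smoothing estimates, from which the dyadic estimates are derived in section \ref{dyadic}. In section \ref{example} we construct an explicit solution and prove Theorem \ref{sharp}.

\section{Notation and definitions}\label{notation}

We write $\|\cdot\|$ for the $L^2$ norm of a function and for the Hilbert--Schmidt norm of an operator on $L^2(\R)$. The operator norm is $\|\cdot\|_{op}$. Fourier transforms are unitary, and inner products are linear in the first entry. We say that $f(x,y)$ \emph{has frequencies in} $[a,b]$ if $\widehat f$ is supported in $a\leq|\xi|\leq b$. In that case $\|f\|_{L^2_yL^\infty_x}\lesssim b^{1/2}\|f\|$. The letters $L,M,N$ denote elements of $2^\Z$, and $f_N$, $f_{\leq N}$ are the sharp Fourier restrictions of $f$ to $N/2<|\xi|\leq N$ and to $|\xi|\leq N$.

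A \emph{weight of order $m$} is a sequence $w$ with $w_N=1$ for $N\leq1$ and $w_N\leq w_{2N}\leq2^mw_N$. We set $\|f\|_w^2=\sum_Nw_N^2\|f_N\|^2$.

The substitution $q(x,y,t)=-\frac16u(x,y/\sqrt3,t)$ turns \eqref{kp} into
\begin{equation}\label{kpq}
q_t-6qq_x+q_{xxx}=3r_y,\qquad r=\partial_x^{-1}\partial_yq.
\end{equation}
From now on we work with \eqref{kpq}. It is invariant under the scaling
\begin{equation}\label{scale}
q\mapsto\Lambda^{-2}q(x/\Lambda,y/\Lambda^2,t/\Lambda^3),
\end{equation}
which multiplies $\||\partial_x|^\sigma q\|$ and $\||\partial_x|^{\sigma-1}r\|$ by $\Lambda^{-\sigma-1/2}$.

Let $P=-i\partial_x$. We identify a Hilbert--Schmidt operator $\gamma$ with its kernel $\gamma(x,x')$ and use the coordinates $X=(x+x')/2$, $s=x-x'$. Let
\[
D=-i\partial_X=[P,\cdot\,],\qquad T_h=e^{ihD},\qquad\Pi_N=\one_{[N/8,4N]}(|D|).
\]
Thus $T_h\gamma=e^{ihP}\gamma e^{-ihP}$ has kernel $\gamma(x+h,x'+h)$. Functions of $D$ commute with functions of $s$, and with left and right multiplication by functions of $P$.

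For a complex potential $V\in L^1_yL^\infty_x$, let $U_V(y,y')$ be the propagator of $i\partial_y\psi=(P^2+V)\psi$. If $V,V_1,V_2,f\in L^1_yL^\infty_x$ vanish for $y\notin[y_0,y_1]$, we define
\begin{align*}
\Sc(V)&=e^{iy_1P^2}U_V(y_1,y_0)e^{-iy_0P^2},\\
J(V_1,V_2;f)&=-i\int_{y_0}^{y_1}e^{iy_1P^2}U_{V_1}(y_1,y)f(y)U_{V_2}(y,y_0)e^{-iy_0P^2}\,dy,
\end{align*}
and $J(V;f)=J(V,V;f)$. These operators do not depend on the choice of the interval. Duhamel's formula gives
\begin{equation}\label{duh}
\Sc(V+f)-\Sc(V)=\int_0^1J(V+\theta f;f)\,d\theta.
\end{equation}
Rescaling $V$ and $f$ as in \eqref{scale} conjugates $\Sc$ and $J$ by a unitary dilation.

Let $\V$ be the space of real $V$ with $V,\partial_x^{-1}V\in L^2(\R^2)$. The norm of $\partial_x^{-1}V$ serves only to justify limits and appears in none of the final bounds. An \emph{exhaustion} is a sequence of compactly supported measurable functions $\chi_n(y)$ with $0\leq\chi_n\leq1$ and $\chi_n\to1$ pointwise.

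\section{Global estimates for the scattering operator}\label{global}

We start with the dyadic estimates, which are proved in section \ref{dyadic}.

\begin{proposition}\label{dy}
Let $0<\delta\leq1/2$. Assume that $V\in\V$ has frequencies in $[0,M]$ and $f\in L^2$ has frequencies in $[\delta M,M]$.

(a) The limit $J(V;f)=\lim_nJ(\chi_nV;\chi_nf)$ exists in the Hilbert--Schmidt norm, does not depend on the exhaustion, and satisfies
\begin{equation}\label{d1}
\|e^{|D|/M}J(V;f)\|\leq C_\delta e^{C_\delta\|V\|^2/M}M^{-1/2}\|f\|.
\end{equation}
If in addition $\partial_yf\in L^2$ then
\begin{equation}\label{d2}
\big\|e^{|D|/M}\big[PJ(V;f)+\tfrac12J(V;\partial_x^{-1}\partial_yf)\big]\big\|\leq C_\delta e^{C_\delta\|V\|^2/M}M^{1/2}\|f\|.
\end{equation}

(b) Suppose that $L\geq4$, $\delta=L^{-2}$, $M=LN$, and $\|V\|\leq\eps N^{1/2}$, where $\eps$ is small enough depending on $L$. Then, with an absolute constant $C$,
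\begin{equation}\label{d3}
\|f_N\|\leq CN^{1/2}\|\Pi_NJ(V;f)\|+C_L\eps^{1/2}\|f\|.
\end{equation}
If $g$ is real, has frequencies in $[\delta M,M]$, and $\|g\|\leq\eps N^{1/2}$, then
\begin{equation}\label{d4}
N^{1/2}\|J(V+g;f)-J(V;f)\|\leq C_L\eps\|f\|.
\end{equation}
\end{proposition}

These estimates allow us to define $\Sc(q)$ without a support assumption.

\begin{lemma}\label{exist}
If $q\in\V\cap\E^\infty$ then $\Sc(\chi_nq)-1$ converges in the Hilbert--Schmidt norm, for every exhaustion, to
\[
\Sc(q)-1:=\sum_M\Delta_M,\qquad\Delta_M=\int_0^1J(q_{\leq M/2}+\theta q_M;q_M)\,d\theta.
\]
\end{lemma}

\begin{proof}
In $L^1_yL^\infty_x$, the function $\chi_nq_{\leq M}$ tends to $0$ as $M\to0$ and to $\chi_nq$ as $M\to\infty$. So, by \eqref{duh}, the formula holds for $\chi_nq$. We have $\|q_{\leq M}\|^2\leq M\|q\|\|\partial_x^{-1}q\|$. Hence \eqref{d1} bounds the integrand in the $M$-th term by $C(q)M^{-1/2}\|q_M\|$, uniformly in $n$ and $\theta$. This is summable because $q\in\V$, and we conclude by dominated convergence.
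\end{proof}

For a weight $w$ and $j\in\{0,1\}$ we set
\[
Q_{w,j}(q)^2=\sum_{N\geq1}w_N^2\,N\,\|\Pi_NP^j(\Sc(q)-1)\|^2.
\]

\begin{proposition}\label{equiv}
For every $m$ there is $\eps_m>0$ with the following property. If $w$ is a weight of order $m$, $q\in\V\cap\E^\infty$, and $\|q\|\leq\eps_m$, then
\begin{align}
Q_{w,0}(q)&\lesssim_m\|q\|_w,&\|q\|_w&\lesssim_mQ_{w,0}(q)+\|q\|,\label{e0}\\
Q_{w,1}(q)&\lesssim_m\|r\|_w+\|q_x\|_w,&\|r\|_w&\lesssim_mQ_{w,1}(q)+\|r\|+\|q_x\|_w.\label{e1}
\end{align}
\end{proposition}

\begin{proof}
Write $\eps=\eps_m$ and $\kappa(\lambda)=\lambda^{1/2}e^{-\lambda/16}$, and let $N\geq1$. For small $\eps$ we have $e^{C\eps^2/M}e^{-N/(8M)}\leq e^{-N/(16M)}$ for all $M\in2^\Z$. Thus \eqref{d1} and \eqref{d2}, with $\delta=1/2$, give
\begin{equation}\label{tails}
\begin{split}
N^{1/2}\|\Pi_N\Delta_M\|&\leq C\kappa(N/M)\|q_M\|,\\
N^{1/2}\|\Pi_NP\Delta_M\|&\leq C\kappa(N/M)\big(\|r_M\|+M\|q_M\|\big).
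\end{split}
\end{equation}
Now $w_N/w_M\leq\max(1,N/M)^m$, and $\kappa(\lambda)\max(1,\lambda)^m$ is summable over $\lambda\in2^\Z$. Young's inequality gives the first bounds in \eqref{e0} and \eqref{e1}.

For the second bounds, fix $L\geq4$. Call $M$ \emph{near} if $N/L<M\leq LN$, and \emph{far} otherwise. Let $V=q_{\leq N/L}$, $f=\sum_{\rm near}q_M$, and $\widetilde f=\sum_{\rm near}r_M$. Passing to the limit in \eqref{duh},
\[
\Delta:=\sum_{\rm near}\Delta_M=\int_0^1J(V+\theta f;f)\,d\theta.
\]
By \eqref{d4} and \eqref{d2},
\begin{align*}
N^{1/2}\|\Delta-J(V;f)\|&\leq C_L\eps\|f\|,\\
N^{1/2}\|P\Delta+\tfrac12J(V;\widetilde f)\|&\leq C_L\eps\|\widetilde f\|+C_LN\|f\|.
\end{align*}
We apply \eqref{d3} to $f$ and to $\widetilde f$, write $\Delta=\Sc(q)-1-\sum_{\rm far}\Delta_M$, and use \eqref{tails}. This yields
\begin{align*}
\|q_N\|&\leq CN^{1/2}\|\Pi_N(\Sc(q)-1)\|+C\sum_{\rm far}\kappa(N/M)\|q_M\|+C_L\eps^{1/2}\|f\|,\\
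\|r_N\|&\leq CN^{1/2}\|\Pi_NP(\Sc(q)-1)\|+C\sum_{\rm far}\kappa(N/M)\big(\|r_M\|+M\|q_M\|\big)\\
&\qquad+C_L\eps^{1/2}\|\widetilde f\|+C_LN\|f\|,
\end{align*}
with $C$ independent of $L$. Multiply by $w_N$, take $\ell^2$ norms in $N\geq1$, and add the frequencies $N<1$. We obtain
\begin{align*}
\|q\|_w&\leq\|q\|+CQ_{w,0}(q)+\eta\|q\|_w,\\
\|r\|_w&\leq\|r\|+CQ_{w,1}(q)+\eta\|r\|_w+C_{L,m}\|q_x\|_w,
\end{align*}
where
\[
\eta=C\sum_{\lambda\in2^\Z\setminus[1/L,L)}\kappa(\lambda)\max(1,\lambda)^m+C_{L,m}\eps^{1/2}.
\]
Choose first $L$ and then $\eps$ so that $\eta\leq1/2$. The norms are finite since $q\in\E^\infty$, so the terms containing $\eta$ can be absorbed.
\end{proof}

Next we verify the classical evolution law for $\Sc$ in our class of solutions.

\begin{proposition}\label{lax}
Let $q\in C(\R:\E^\infty)$ solve \eqref{kpq}, with $q(0)\in\V$. Then $q(t)\in\V$ for all $t$, and
\[
\Sc(q(t))=e^{4itP^3}\Sc(q(0))e^{-4itP^3}.
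\]
In particular, $Q_{w,j}(q(t))$ does not depend on $t$.
\end{proposition}

\begin{proof}
The first claim follows from Duhamel's formula for \eqref{kpq}, since $q^2\in C(\R:L^2)$. Let the superscript $\eta$ denote mollification in $y$ at scale $\eta$, and set
\[
H=P^2+q^\eta,\qquad\mathcal B=4iP^3+6q^\eta\partial_x+3q^\eta_x-3ir^\eta.
\]
The operator $\mathcal B$ is skew-symmetric. A direct computation using \eqref{kpq} and $r_x=q_y$ gives
\[
\partial_tH-i\partial_y\mathcal B+[H,\mathcal B]=e^\eta:=3\partial_x\big[(q^2)^\eta-(q^\eta)^2\big].
\]
As $\eta\to0$, $e^\eta\to0$ in $L^1_yL^\infty_x$, locally uniformly in $t$. Let $U$ be the propagator of $H$; it is unitary and preserves $H^\infty(\R)$. We integrate $\partial_y[U(R,y)\mathcal B(y)U(y,-R)]$ over $[-R,R]$ and find that, on $H^\infty(\R)$,
\begin{multline*}
\partial_tU(R,-R)=\mathcal B(R)U(R,-R)-U(R,-R)\mathcal B(-R)\\
-i\int_{-R}^RU(R,y)e^\eta U(y,-R)\,dy.
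\end{multline*}
Let $\Sigma(t)=e^{-4itP^3}\Sc(\one_{|y|\leq R}\,q^\eta(t))e^{4itP^3}$ and $g_1,g_2\in H^\infty(\R)$. Moving $\mathcal B(R)-4iP^3$ to the side of $g_2$, we get
\[
|\partial_t\la\Sigma g_1,g_2\ra|\lesssim\Big[\sum_\pm\|(q^\eta,r^\eta)(\cdot,\pm R,t)\|_{H^2_x}+\|e^\eta(t)\|_{L^1_yL^\infty_x}\Big]\|g_1\|_{H^1}\|g_2\|_{H^1}.
\]
Integrate in $t$, average over $R\in[n,n+1]$, let $\eta\to0$, and then let $n\to\infty$. The right-hand side tends to $0$ because $q,r\in C(\R:L^2_yH^2_x)$. The proposition follows from Lemma \ref{exist}.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

Let $w$ be a weight of order $m$. Let $q$ be the solution of \eqref{kpq} with data $q(0)\in\E^1$, and assume $\|q(0)\|\leq\eps:=\min(1,\eps_{m+1})$. We claim that, for all $t$,
\begin{align}
\|q(t)\|_w&\lesssim_m\|q(0)\|_w,\label{w0}\\
\|q_x(t)\|_w+\|r(t)\|_w&\lesssim_m\|q(0)\|+\|q_x(0)\|_w+\|r(0)\|_w.\label{w1}
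\end{align}

Assume first that $q(0)\in\V\cap\E^\infty$. By Propositions \ref{equiv} and \ref{lax} and the conservation of mass,
\[
\|q(t)\|_w\lesssim Q_{w,0}(q(t))+\|q(t)\|=Q_{w,0}(q(0))+\|q(0)\|\lesssim\|q(0)\|_w.
\]
This is \eqref{w0}. Applied to the weight $w_N\max(1,N)$, of order $m+1$, it gives the bound for $q_x$ in \eqref{w1}. The anisotropic Sobolev inequality $\|q\|_{L^3}^3\lesssim\|q\|^{3/2}\|q_x\|\|r\|^{1/2}$ (see \cite{MST2}) and the conservation of \eqref{cons} give
\[
\|r(t)\|\lesssim\|q_x(0)\|+\|r(0)\|+\|q(0)\|^3.
\]
The bound for $r$ in \eqref{w1} now follows from \eqref{e1} and the conservation of $Q_{w,1}$.

For general data, restrict $q(0)$ to $2^{-n}<|\xi|\leq2^n$. The restricted data lie in $\V\cap\E^\infty$, have no larger norms, and converge in $\E^1$. By the continuity of the flow in $\E^1$ and Fatou's lemma, \eqref{w0} and \eqref{w1} pass to the limit.

Now let $q(0)\in\E^1\setminus\{0\}$ be arbitrary. We take $m=\sigma$ and rescale by \eqref{scale} with $\Lambda=\eps^{-2}\|q(0)\|^2$. With $w_N=\max(1,N)^\sigma$, the bound \eqref{w0} becomes
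\[
\||\partial_x|^\sigma q(t)\|\lesssim_\sigma\||\partial_x|^\sigma q(0)\|+\Lambda^\sigma\|q(0)\|,
\]
which is part (c). For $\sigma\geq1$ and $w_N=\max(1,N)^{\sigma-1}$, the bound \eqref{w1} gives
\[
\||\partial_x|^{\sigma-1}r(t)\|\lesssim_\sigma\|q(0)\|_{\E^\sigma}+\Lambda^{\sigma-1}\|q(0)\|_{\E^1}+\Lambda^\sigma\|q(0)\|.
\]
These two bounds, together with the second one for $\sigma=1$, prove part (a).

For part (b), let $\mathcal K\subset\E^\sigma$ be compact. After one rescaling we may assume that $\|q(0)\|\leq\eps$ on $\mathcal K$. By compactness there is a weight $v$ of order $1$, with $v_N\to\infty$, such that the right-hand side of \eqref{w1} is bounded on $\mathcal K$ for $w_N=v_N\max(1,N)^{\sigma-1}$. Then $\|q_{>N}(t)\|_{\E^\sigma}\leq C_{\mathcal K}/v_N$ for all $t\in\R$ and $N\geq1$. This completes the proof of Theorem \ref{main}.

\section{Bilinear and smoothing estimates}\label{bilinear}

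This section does not depend on sections \ref{global} and \ref{proofmain}. Throughout, $y$ ranges over a compact interval $I=[y_0,y_1]$, and no constant depends on $I$. We say that a complex potential $V$ has \emph{size at most} $R$ if it has frequencies in $[0,1]$ and
\[
\|V\|^2+\|\partial_x^{-1}\im V\|^2\leq R^2.
\]

\begin{proposition}\label{unit}
Let $0<\delta\leq1/2$. Assume that $V_1,V_2$ have size at most $\eps\leq\eps_0(\delta)$, that $f\in L^2$ has frequencies in $[\delta,1]$, and that $\gamma_0$ is Hilbert--Schmidt. Let
\[
\gamma(y)=U_{V_1}(y,y_0)\gamma_0U_{V_2}(y_0,y)-i\int_{y_0}^yU_{V_1}(y,y')f(y')U_{V_2}(y',y)\,dy'.
\]

(a) We have $\sup_{y\in I}\|\gamma(y)\|\leq C_\delta(\|\gamma_0\|+\|f\|)$.

(b) If $\gamma_0=0$ and $4\delta\leq\nu\leq1/4$ then, with an absolute constant $C$,
\[
\nu^{-1/2}\|f_\nu\|\leq C\|\one_{[\nu/4,2\nu]}(|D|)\gamma(y_1)\|+C_\delta\eps^{1/2}\|f\|.
\]
\end{proposition}

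The error terms in the proof are controlled by a bilinear norm. Let $\psi(x,y)$ take values in $\mathcal H=L^2(\R)$, whose norm we denote by $|\cdot|$, and assume $\psi\in L^\infty_yL^2_x$. Set $\Gamma(x,x',y)=\psi(x,y)\otimes\overline{\psi(x',y)}$ and
\[
\mathcal A(\psi)=\sup_{s_0\in\R}\big\|\one_{|s-s_0|\leq1}(T_1-1)\Gamma\big\|_{L^2_{x,x',y}}.
\]

\begin{lemma}\label{parts}
(a) Let $G\in L^2$ have frequencies in $[0,1]$, and define $G^\sharp$, with the same frequencies, by $G^\sharp(x-1)-G^\sharp(x)=\partial_xG(x)$. Then $\|G^\sharp\|\lesssim\|G\|$. If $B(x,y)$ is a bounded measurable family of operators on $\mathcal H$ and $h_1,h_2\in\R$, then
\begin{multline*}
\iint\partial_xG\,\la B(x)\psi(x+h_1),\psi(x+h_2)\ra\,dxdy\\
=\iint G^\sharp\,\la[B(x+1)-B(x)]\psi(x+h_1),\psi(x+h_2)\ra\,dxdy\\
+O\big(\|G\|\,\mathcal A(\psi)\sup\|B\|_{op}\big).
\end{multline*}

(b) If $m_j(y)=\int_j^{j+1}|\psi|^2\,dx$ then $\|m\|_{L^4_y\ell^4_j}^2\lesssim\|\psi\|_{L^\infty_yL^2_x}^2\,\mathcal A(\psi)$.
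\end{lemma}

\begin{proof}
The symbol $\xi/(1-e^{-i\xi})$ is bounded on $[-1,1]$. Hence $\|G^\sharp\|\lesssim\|G\|$, and $G^\sharp=\one_{[0,1]}*_x\widetilde G$ with $\|\widetilde G\|\lesssim\|G\|$. The difference of the two integrals in (a) equals $\iint G^\sharp\,\Xi$, where
\[
\Xi(x)=\la B(x+1)\psi(x+h_1+1),\psi(x+h_2+1)\ra-\la B(x+1)\psi(x+h_1),\psi(x+h_2)\ra.
\]
This is $\iint\widetilde G(x)\int_0^1\Xi(x+v)\,dv\,dxdy$. Let $\Psi_x=\psi(x+\cdot)\in L^2([0,1]:\mathcal H)$. The integral in $v$ is the trace of the product of an operator of norm at most $\sup\|B\|_{op}$ with
\[
\Psi_{x+h_1+1}\otimes\overline{\Psi_{x+h_2+1}}-\Psi_{x+h_1}\otimes\overline{\Psi_{x+h_2}}.
\]
The last operator has rank at most two, so its trace norm is at most $\sqrt2$ times its Hilbert--Schmidt norm. That norm is the $L^2$ norm of $(T_1-1)\Gamma$ on the square $(x+h_1,x+h_2)+[0,1]^2$. As a function of $(x,y)$ it has $L^2$ norm at most $\mathcal A(\psi)$, which proves (a).

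For (b), note that $m_j$ is the $L^2$ norm of $\Gamma$ on $[j,j+1]^2$. Thus $d_j=m_{j+1}-m_j$ satisfies $\|d\|_{L^2_y\ell^2_j}\leq\mathcal A(\psi)$. Summing the increments of $m_j^{3/2}$ gives $\|m\|_{\ell^\infty}^3\lesssim\|m\|_{\ell^1}\|d\|_{\ell^2}^2$. Therefore $\|m\|_{\ell^4}^4\lesssim\|m\|_{\ell^1}^2\|d\|_{\ell^2}^2$, and we integrate in $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unit}]
In this proof, implicit constants may depend on $\delta$.

\emph{Step 0: regularization and two identities.} Let $\omega$ be a smooth even probability density supported in $[-1/2,1/2]$. We replace the multiplication operator $f(y)$ by the operator with kernel $F=f(X,y)\omega(s)$. Then $\gamma\in C(I:L^2(\R^2))$ and
\begin{equation}\label{vn}
(\partial_y+2D\partial_s)\gamma=-i(W\gamma+F),\qquad W=V_1(x,y)-V_2(x',y).
\end{equation}
When $W=0$ and $\gamma_0=0$, the solution is $\omega*_s\gamma^0$, where the Fourier transform of $\gamma^0$ in $X$ is
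\[
-\frac{i}{2|\xi|}\,\one_{s/\xi>0}\,(\mathcal F_xf)\Big(\xi,y-\frac{s}{2\xi}\Big)
\]
and $f$ is extended by zero. We have $\gamma^0\in C(I:L^2)$ and $W\in L^1_yL^\infty$. So, by Gronwall's inequality, the solution of \eqref{vn} converges in $C(I:L^2)$ as the support of $\omega$ shrinks to $0$. The limit is the operator in the statement, because $F(y)\to f(y)$ strongly, with $\|F(y)\|_{op}\leq\|f(y)\|_{L^\infty}$. It therefore suffices to estimate the solution of \eqref{vn} uniformly in $\omega$.

Let $a(s)$ be real, bounded and Lipschitz, and let $b(\xi)$ be real, with $b$ and $\xi b$ bounded. We write $b$ also for $b(D)$. If $(\partial_y+2D\partial_s)\gamma=-iY$ with $Y\in L^1_yL^2$, then
\begin{equation}\label{mor}
\frac{d}{dy}\la ab\gamma,\gamma\ra=2\la a'Db\gamma,\gamma\ra+2\im\la Y,ab\gamma\ra.
\end{equation}
Indeed, after a Fourier transform in $X$ the equation is a transport equation in $s$. The identity also holds for functions with values in a Hilbert space. If $b=\int\beta(h)T_h\,dh$, then for any bounded function $W$
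\begin{equation}\label{com}
\begin{split}
2i\im\la W\gamma,ab\gamma\ra&=\la a(bW-\overline Wb)\gamma,\gamma\ra,\\
bW-\overline Wb&=\int\beta(h)\big[W(x+h,x'+h)-\overline{W(x,x')}\big]T_h\,dh.
\end{split}
\end{equation}
By hypothesis, for $j=1,2$ we can write
\begin{equation}\label{gh}
V_j(x+h,y)-\overline{V_j(x,y)}=\partial_xG_h,\qquad\|G_h\|\leq(2+|h|)\eps,
\end{equation}
where $G_h$ has frequencies in $[0,1]$.

The adjoint $\gamma^*$ solves \eqref{vn} with $(V_1,V_2,f)$ replaced by $(\overline{V_2},\overline{V_1},-\overline f)$. Let $\psi(x)=\gamma(x,\cdot)$ and $\psi^*(x)=\gamma^*(x,\cdot)$. For $n\geq0$ let
\[
\Omega_n=\{\xi:\ \delta(1+2^{-n})/4\leq|\xi|\leq3-2^{-n}\}.
\]
We shall estimate together the quantities
\[
E=\sup_{y\in I}\|\gamma(y)\|,\qquad A^2=\mathcal A(\psi)+\mathcal A(\psi^*),\qquad K_n=\|\one_{\Omega_n}(D)\gamma\|_{L^\infty_sL^2_{X,y}}.
\]
Clearly $E$ and $A$ are finite. Also $\sup_nK_n<\infty$: use \eqref{mor} with $b=\sgn(\xi)\one_{|\xi|\leq3}$, $0\leq a\leq1$, and $a'$ an arbitrary bounded probability density.

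\emph{Step 1: the bound for $E$.} We have $\frac{d}{dy}\|\gamma\|^2=2\im\la W\gamma+F,\gamma\ra$. Lemma \ref{parts} (a) with $B=1$, applied to $\psi$ and to $\psi^*$, gives
\begin{equation}\label{s1}
E^2\lesssim\|\gamma_0\|^2+\eps A^2+\|f\|K_0.
\end{equation}

\emph{Step 2: the bound for $A$.} The function $\Gamma=\gamma(x,z)\overline{\gamma(x',z')}$ satisfies
\begin{gather*}
\big(\partial_y+2D\partial_s+i\partial_z^2-i\partial_{z'}^2\big)\Gamma=-iY,\\
Y=\big[V_1(x)-V_2(z)\big]\Gamma+F\otimes\overline\gamma-\big[\overline{V_1(x')}-\overline{V_2(z')}\big]\Gamma-\gamma\otimes\overline F.
\end{gather*}
Here $D$, $s$, and $T_h$ refer to $(x,x')$ only. The derivatives in $z,z'$ generate a unitary group that commutes with $ab$, so \eqref{mor} holds for $\Gamma$. We choose
\[
b(\xi)=|e^{i\xi}-1|^2/\xi,\qquad\text{that is,}\qquad\beta(h)=-i\sgn(h)\one_{|h|\leq1},
\]
and $a(s)=\int_{-\infty}^{s-s_0}\alpha$. Here $\alpha\geq0$ is a Schwartz function with $\alpha\geq1$ on $[-1,1]$ and with Fourier support in $[-\delta/2,\delta/2]$. Then $\la a'Db\Gamma,\Gamma\ra=\|\sqrt{a'}\,(T_1-1)\Gamma\|^2$ and $|\la ab\Gamma,\Gamma\ra|\lesssim E^4$.

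We estimate the contributions of $V_1(x)$, $V_2(z)$, and $F\otimes\overline\gamma$ to the integral of \eqref{mor}. The other three terms are obtained from these by exchanging the primed and unprimed variables and conjugating. For $|h|\leq1$ let
\[
n_h(x,y)=\int a(x-x')\la\psi(x'),\psi(x'+h)\ra\,dx'.
\]
Then $|n_h|\lesssim E^2$, and $n_h$ has frequencies in $[0,\delta/2]$.

By \eqref{com} and \eqref{gh}, the contribution of $V_1(x)$ is an integral over $|h|\leq1$ of
\[
\iint\partial_xG_h\,n_h\,\la\psi(x+h),\psi(x)\ra\,dxdy.
\]
We apply Lemma \ref{parts} (a) with $B=n_h$. The remainder is $O(\eps E^2A^2)$. With $\widetilde m_j=m_{j-1}+m_j+m_{j+1}$, the main term is bounded by a constant times
\[
\int_I\sum_{j,k}\sup_{[j,j+1]}|G_h^\sharp|\,\frac{\widetilde m_j\widetilde m_k}{1+|j-k-s_0|^2}\,dy\lesssim\|G_h^\sharp\|_{L^2_yH^1_x}\|m\|_{L^4_y\ell^4}^2\lesssim\eps E^2A^2,
\]
where we used Lemma \ref{parts} (b).

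The contribution of $V_2(z)$ is an integral over $|h|\leq1$ of
\[
\iiint\im V_2(z)\,n_h(x)\,\gamma(x+h,z)\overline{\gamma(x,z)}\,dxdzdy.
\]
We apply Lemma \ref{parts} (a) to $\psi^*(z)$, taking for $B$ translation by $h$ followed by multiplication by $\overline{n_h}$. This $B$ does not depend on $z$, so the main term vanishes and the contribution is $O(\eps E^2A^2)$.

The contribution of $F\otimes\overline\gamma$ is an integral over $|h|\leq1$ of
\[
\int\omega(v)\iint f(x-v/2)\,\overline{n_h(x)}\ \overline{\gamma(x+h,x-v)}\,dxdy\,dv.
\]
The Fourier transform in $x$ of $f(x-v/2)\overline{n_h(x)}$ is supported in $\Omega_0$. So this term is $O(\|f\|E^2K_0)$.

We take the supremum over $s_0$ and repeat the argument for $\gamma^*$. The result is $A^4\lesssim E^4+\eps E^2A^2+\|f\|E^2K_0$, hence $A^2\lesssim E^2+\|f\|K_0$. Together with \eqref{s1}, for small $\eps_0$, this gives
\begin{equation}\label{s2}
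E+A\lesssim\Theta,\qquad\Theta^2:=\|\gamma_0\|^2+\|f\|K_0.
\end{equation}

\emph{Step 3: the bound for $K_0$.} Assume that $|a|\leq1$ and $\|a'\|_{L^1}\leq1$. Let $b,\widetilde b\in C_0^\infty(\R)$ be real, with $\widetilde b=1$ on the support of $b$. Write $[b]=1+\int(1+|h|)|\beta(h)|\,dh$. We claim that
\begin{equation}\label{err}
\Big|\int_I\im\la W\gamma,ab\gamma\ra\,dy\Big|\lesssim\eps\,[b]\,[\widetilde b]^2\big(A^2+E\,\|\widetilde b\gamma\|_{L^\infty_sL^2_{X,y}}\big).
\end{equation}
By passing to adjoints, it suffices to treat the part $V_1(x)$ of $W$. The operator $\mathcal C=a(bV_1-\overline{V_1}b)$ satisfies $(1-\widetilde b)\mathcal C(1-\widetilde b)=0$, so
\[
\la\mathcal C\gamma,\gamma\ra=\la\mathcal C\widetilde b\gamma,\gamma\ra+\la\mathcal C(1-\widetilde b)\gamma,\widetilde b\gamma\ra.
\]
By \eqref{com} and \eqref{gh}, each of the two terms has the form
\[
\int\beta(h)\la\partial_xG_h\,a\,T_h\gamma_1,\gamma_2\ra\,dh.
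\]
Here $\gamma_1,\gamma_2$ are integrals of translates $T_{h'}\gamma$ against measures of total variation at most $[\widetilde b]$, and one of them equals $\widetilde b\gamma$. For each pair of translates we use Lemma \ref{parts} (a) with $B(x)=e^{-ih_2P}a(x-\cdot)e^{ih_1P}$, and then we integrate against the two measures. With $a^\flat(s)=a(s+1)-a(s)$ this gives
\[
\int_I\la\partial_xG_h\,a\,T_h\gamma_1,\gamma_2\ra\,dy=\int_I\la G_h^\sharp\,a^\flat\,T_h\gamma_1,\gamma_2\ra\,dy+O\big(\|G_h\|[\widetilde b]^2A^2\big).
\]
The integral on the right is at most $\|G_h^\sharp\|_{L^2_yL^\infty_x}\cdot[\widetilde b]E\cdot\|a^\flat\,\widetilde b\gamma\|_{L^2_{X,s,y}}$. Since $\|a^\flat\|_{L^2}\leq1$, the claim follows.

Choose even functions $c_n\in C_0^\infty$ with $\one_{\Omega_n}\leq c_n\leq\one_{\Omega_{n+1}}$ and $\|c_n\|_{H^2}\lesssim4^n$. We use \eqref{mor} and \eqref{err} with $b=\sgn(\xi)c_n$, $\widetilde b=c_{n+1}$, and $a'$ an arbitrary bounded probability density. Then $[b]+[\widetilde b]\lesssim4^n$, and the source $F$ contributes at most $2\|f\|K_0$. By \eqref{s2},
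\[
K_n^2\lesssim64^n(\Theta^2+\Theta K_{n+2}).
\]
So the bounded sequence $k_n=\Theta+K_{2n}$ satisfies $k_n^2\leq C_\delta^{n+1}\Theta\,k_{n+1}$. Iterating this inequality, and using $\sum_{n\geq0}(n+1)2^{-n-1}=2$, we get $k_0\leq C_\delta^2\Theta$. Thus $K_0^2\lesssim\|\gamma_0\|^2+\|f\|K_0$, and therefore
\begin{equation}\label{s3}
E+A+K_0\lesssim\|\gamma_0\|+\|f\|.
\end{equation}
This proves part (a).

\emph{Step 4: the lower bound.} Let $\gamma_0=0$ and extend $V_1,V_2,f$ by zero to all $y\in\R$. Then $\gamma=0$ for $y\leq y_0$, $\gamma$ evolves freely for $y\geq y_1$, and \eqref{s3} holds on every interval $[y_0,y_2]$. Let $\mathcal I=\{1/2\leq|s|\leq1\}$, and define $a$ by $a(0)=0$ and $a'=\one_{\mathcal I}$. Let $b$ be a smooth odd function with $\one_{[\nu/2,\nu]}\leq b\leq\one_{[\nu/4,2\nu]}$ for $\xi>0$. In \eqref{err} we can take $\widetilde b$ supported in $\{\nu/8\leq|\xi|\leq4\nu\}\subset\Omega_0$. Since $aF=0$, the source does not contribute to \eqref{mor}. Letting $y_2\to\infty$, we obtain
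\begin{equation}\label{flux}
\nu\big\|\one_{\mathcal I}\one_{[\nu/2,\nu]}(|D|)\gamma\big\|_{L^2(\R^3)}^2\leq\|\one_{[\nu/4,2\nu]}(|D|)\gamma(y_1)\|^2+C_\delta\eps\|f\|^2.
\end{equation}

For $\nu/2<|\xi|\leq\nu$, the bound on $K_0$ allows us to take the Fourier transform of \eqref{vn} in $(X,y)$:
\[
2\xi\,\partial_s\big(e^{i\mu s/(2\xi)}\widehat\gamma\big)=-ie^{i\mu s/(2\xi)}\big(\widehat f\,\omega(s)+\widehat{W\gamma}\big).
\]
We integrate in $s$ against $1-2|a(s)|$, which equals $1$ on the support of $\omega$ and vanishes for $|s|\geq1$. Taking $L^2$ norms in $(\xi,\mu)$,
\[
\Big\|\widehat{f_\nu}\int e^{i\mu s/(2\xi)}\omega(s)\,ds\Big\|\leq4\nu\big\|\one_{\mathcal I}\one_{[\nu/2,\nu]}(|D|)\gamma\big\|_{L^2(\R^3)}+2\|W\gamma\|_{L^2(\R^3)}.
\]
The last term is $O(\eps E)=O(\eps\|f\|)$. As the support of $\omega$ shrinks to $0$, the left-hand side tends to $\|f_\nu\|$. Part (b) now follows from \eqref{flux}.
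\end{proof}

\section{Proof of the dyadic estimates}\label{dyadic}

We first remove the smallness assumption from the upper bound.

\begin{lemma}\label{large}
Let $V_1,V_2,f$ vanish for $y\notin I$. If $V_1,V_2$ have size at most $R$ and $f$ has frequencies in $[\delta,1]$, then
\[
\sup_{y\geq y'}\|U_{V_1}(y,y')\|_{op}\leq Ce^{CR^2},\qquad\|J(V_1,V_2;f)\|\leq C_\delta e^{C_\delta R^2}\|f\|.
\]
\end{lemma}

\begin{proof}
Suppose first that $R\leq\eps_0$. The first bound is Proposition \ref{unit} (a) with $V_2=f=0$ and $\gamma_0$ of rank one. For the second, take $\gamma_0=0$ and note that
\begin{equation}\label{jg}
J(V_1,V_2;f)=e^{iy_1P^2}\gamma(y_1)U_{V_2}(y_1,y_0)e^{-iy_0P^2}.
\end{equation}
In general, divide $I$ into at most $1+2R^2/\eps_0^2$ intervals on each of which both potentials have size at most $\eps_0$. Factor the propagators and split the integral defining $J$ accordingly.
\end{proof}

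\begin{proof}[Proof of Proposition \ref{dy}]
By scaling we may assume $M=1$. Suppose first that all functions vanish for $y\notin I$. If $V_1,V_2,f\in L^1_yL^\infty_x$ depend holomorphically on parameters, then $U$ and $J$ are holomorphic in the operator norm, by the Dyson series. When Lemma \ref{large} gives locally uniform bounds, $J$ is therefore holomorphic in the Hilbert--Schmidt norm as well.

Let $V$ and $g$ be real, with frequencies in $[0,1]$, and assume $\|V\|\leq R$ and $d:=\|\partial_x^{-1}g\|\leq1$. For $|z|\leq2/d$, the potential $V+zg$ has size at most $R+4$. Lemma \ref{large} and the Schwarz lemma give
\begin{equation}\label{lip}
\begin{split}
\|U_{V+g}(y_1,y_0)-U_V(y_1,y_0)\|_{op}&\leq C_R\,d,\\
\|J(V+g;f)-J(V;f)\|&\leq C_{R,\delta}\,d\,\|f\|.
\end{split}
\end{equation}
This proves \eqref{d4}.

For complex $z$ let $V^z(x,y)=V(x+z,y)$. Since $V$ is real and $V^z-V=\partial_x\int_0^zV^{z'}dz'$, the potential $V^z$ has size at most $C\|V\|$ for $|z|\leq3$. Hence the entire function
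\[
\mathcal J(z_1,z_2,z_3)=J(V^{z_1},V^{z_2};f^{z_3})
\]
has norm at most $C_\delta e^{C_\delta\|V\|^2}\|f\|$ when all $|z_j|\leq3$. For real $h$ we have $e^{ihD}\mathcal J(z)=\mathcal J(z+(h,h,h))$. By analytic continuation this also holds for $h=\pm i$. Using Cauchy's estimates,
\begin{equation}\label{cau}
\|e^{|D|}\mathcal J(0)\|+\sum_{j=1}^3\|e^{|D|}\partial_{z_j}\mathcal J(0)\|\leq C_\delta e^{C_\delta\|V\|^2}\|f\|.
\end{equation}
This contains \eqref{d1}.

To prove \eqref{d2} we compute on $H^\infty(\R)$, which $U_V$ preserves. We have
\[
[P,U_V]=-i\partial_zU_{V^z}\big|_{z=0},\qquad Pf=\tfrac12(Pf+fP)-\tfrac i2\partial_xf.
\]
Since $i[P^2,\partial_x^{-1}f]=Pf+fP$, we also have
\begin{multline*}
\partial_y\big[U_V(y_1,y)(\partial_x^{-1}f)U_V(y,y_0)\big]\\
=U_V(y_1,y)\big(Pf+fP+\partial_x^{-1}\partial_yf\big)U_V(y,y_0),
\end{multline*}
and the integral of this expression in $y$ is zero. It follows that
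\[
PJ(V;f)+\tfrac12J(V;\partial_x^{-1}\partial_yf)=-i\partial_{z_1}\mathcal J(0)-\tfrac i2\partial_{z_3}\mathcal J(0).
\]
So \eqref{d2} follows from \eqref{cau}.

For \eqref{d3} we use Proposition \ref{unit} (b) with $V_1=V_2=V$ and $\nu=N=1/L$. Write $\gamma=\gamma(y_1)$ and $U=U_V(y_1,y_0)$, which is unitary. Choose $c\in C_0^\infty$ with $\one_{[\nu/4,2\nu]}(|\xi|)\leq c(\xi)\leq\one_{[\nu/8,4\nu]}(|\xi|)$. By \eqref{lip} with $g=V^h-V$, we have $\|T_hU-U\|_{op}\leq C\eps|h|$; for $\eps|h|>1$ this is trivial. Since $T_h(\gamma U)=(T_h\gamma)(T_hU)$, writing $c(D)$ as an integral of translations gives
\[
\|c(D)(\gamma U)-(c(D)\gamma)U\|\leq C_L\eps\|\gamma\|\leq C_L\eps\|f\|.
\]
By \eqref{jg}, $\|c(D)\gamma\|\leq\|\Pi_NJ(V;f)\|+C_L\eps\|f\|$, and \eqref{d3} follows.

Finally we remove the support assumption. If $V\in\V$ then $\chi_n\partial_x^{-1}V$ and $\chi_nf$ converge in $L^2$. By \eqref{lip} and Lemma \ref{large}, $J(\chi_nV;\chi_nf)$ is a Cauchy sequence, and its limit does not depend on the exhaustion. Take $\chi_n=\chi(y/n)$ with $\chi$ smooth, so that $\partial_y(\chi_nf)\to\partial_yf$ in $L^2$ when $\partial_yf\in L^2$. Then \eqref{d3} and \eqref{d4} pass to the limit directly, and \eqref{d1} and \eqref{d2} pass to the limit by Fatou's lemma applied to the Fourier kernels.
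\end{proof}

\section{Optimality}\label{example}

Theorem \ref{sharp} rests on one solution, all of whose mass moves to zero frequency as $|t|\to\infty$.

\begin{proposition}\label{zero}
There is a solution $q\in C(\R:\E^\infty)$ of \eqref{kpq}, with $q(0)\neq0$, such that for all integers $j,k\geq0$
\begin{equation}\label{dec}
\|\partial_x^j\partial_y^kq_x(t)\|+\|\partial_x^j\partial_y^kr(t)\|\leq C_{j,k}(1+|t|)^{-1/8}.
\end{equation}
\end{proposition}

We use the classical Gram formula for solutions of KP-I (see \cite{ZS}, \cite{LGZZ}), with the Volterra operator in place of a spectral parameter. The solution is analogous to the rogue waves of infinite order of \cite{BLM}. The commutator relation in \eqref{vol} was used by Shkarin \cite{Sh} to study orbits of operators commuting with the Volterra operator.

On $L^2(0,1)$ let $e=1$, $(Ag)(\lambda)=\int_0^\lambda g$, and $(Zg)(\lambda)=\lambda g(\lambda)$. Then
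\begin{equation}\label{vol}
A+A^*=\la\cdot,e\ra e,\qquad\|A^n\|_{op}\leq1/n!,\qquad[Z,A]=A^2,\qquad Ze=Ae.
\end{equation}
Let $\theta(\zeta)=-x\zeta+iy\zeta^2+4t\zeta^3$, and define
\[
g=e^{\theta(A)}e,\qquad\rho=\max(1,|x|^{1/2},|y|^{1/3},|t|^{1/4}).
\]

\begin{lemma}\label{bern}
For all $n\geq0$ and all $(x,y,t)$ we have $\|A^ng\|\leq C_n\rho^{-n}\|g\|$.
\end{lemma}

\begin{proof}
We may assume $\rho>1$. By \eqref{vol} and Cauchy's estimates, every entire function $F$ satisfies $\|F(A)\|_{op}\leq e^\rho\max_{|\zeta|=1/\rho}|F|$. On this circle $|\theta|\leq6\rho$. Taking $F=\zeta^ne^\theta$ and $F=e^{-\theta}$, we find
\begin{equation}\label{crude}
\|A^ng\|\leq\rho^{-n}e^{14\rho}\|g\|.
\end{equation}
Next, $[Z,F(A)]=A^2F'(A)$ and $Ze=Ae$ give
\begin{equation}\label{rec}
(-xA^2+2iyA^3+12tA^4)A^ng=ZA^ng-(n+1)A^{n+1}g.
\end{equation}

For $K\in[10^2,10^6]$ let
\[
d_2=|x|(K/\rho)^2,\qquad d_3=2|y|(K/\rho)^3,\qquad d_4=12|t|(K/\rho)^4.
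\]
The largest of these, say $d_j$, is at least $K^2$. We choose $K$ so that $d_j$ is at least four times each of the other two. This is possible because each of the three pairs excludes an interval of values of $\log K$ of length at most $\log16$, and $16^3<10^4$.

Let $v_n=(\rho/K)^n\|A^ng\|$. By \eqref{crude}, $v_n$ attains its maximum at some $n_0\leq14\rho$. If $n_0\geq4$, then \eqref{rec} with $n=n_0-j$ gives $\frac12d_jv_{n_0}\leq(1+14K)v_{n_0}$. This is false, since $d_j\geq K^2$ and $K\geq100$. So $n_0\leq3$.

The operator $-A$ generates a contraction semigroup. Hence the Kallman--Rota inequality $\|Ah\|^2\leq4\|h\|\|A^2h\|$ holds \cite{KR}, and $v_n^2\leq4v_{n-1}v_{n_0}$ for $n\geq1$. Using this at most three times, we get $v_{n_0}\leq4^7v_0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $\tau=\|g\|^2>0$ and $\psi=\la g,e\ra$. Then $\psi_y=i\psi_{xx}$ and $\psi_t=-4\psi_{xxx}$. The first relation in \eqref{vol} gives
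\[
\tau_x=-|\psi|^2,\qquad\tau_y=2\im(\psi_x\overline\psi),\qquad\tau_t=4(\psi_{xx}\overline\psi-|\psi_x|^2+\psi\overline{\psi_{xx}}).
\]
By substitution,
\[
\tau_{xt}+\tau_{xxxx}-3\tau_{yy}=0,\qquad\tau_x\tau_t+4\tau_x\tau_{xxx}=12|\psi\psi_x|^2=3\tau_{xx}^2+3\tau_y^2.
\]
These identities imply that $\Phi=\log\tau$ satisfies
\begin{equation}\label{hir}
\Phi_{xt}+\Phi_{xxxx}+6\Phi_{xx}^2-3\Phi_{yy}=0.
\end{equation}
So $q=-2\Phi_{xx}$ and $r=-2\Phi_{xy}$ satisfy $r_x=q_y$ and the equation in \eqref{kpq}.

By Lemma \ref{bern}, $|\partial_x^j\partial_y^k\partial_t^l\tau|\lesssim\rho^{-j-2k-3l}\tau$. Therefore
\begin{equation}\label{pt}
|\partial_x^j\partial_y^k\partial_t^l\Phi|\lesssim_{j,k,l}\rho^{-j-2k-3l}\qquad\text{if }j+k+l\geq1.
\end{equation}
For fixed $t$ the set $\{\rho\leq R\}$ has area at most $4R^5$. Hence $\iint\rho^{-6}\,dxdy\lesssim(1+|t|)^{-1/4}$, and \eqref{dec} follows.

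To see that $q(t)\in L^2$, multiply \eqref{hir} by $\chi=\chi_0(x/R^2,y/R^3)$, where $\chi_0\in C_0^\infty$ is nonnegative and equals $1$ near the origin. By \eqref{pt},
\[
6\iint\chi\,\Phi_{xx}^2\,dxdy=\iint\big[\chi_x(\Phi_t+\Phi_{xxx})-3\chi_y\Phi_y\big]\,dxdy\lesssim1,
\]
uniformly in $R\geq1$. The bound \eqref{pt} also shows that $\partial_t\partial_x^jq$ and $\partial_t\partial_x^jr$ are bounded in $L^2$. Thus $q\in C(\R:\E^\infty)$. Finally, $\Phi_x(x,0,0)$ equals $-1$ at $x=0$ and tends to $0$ as $|x|\to\infty$, so $q(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound in (a) follows from \eqref{new}, and the lower bound $R$ holds at $t=0$. Let $u^*$ be the solution of \eqref{kp} that corresponds to Proposition \ref{zero}. Set
\[
v(x,y,t)=\Lambda^2u^*(\Lambda x,\Lambda^2y,\Lambda^3t),\qquad\text{where }\Lambda^{1/2}\|u^*(0)\|=R/2.
\]
By \eqref{dec} and the conservation of mass, $\|v(-T)\|_{\E^\sigma}\to R/2$ as $T\to\infty$. So $\phi=v(-T)$ is admissible for large $T$. At time $T$ the solution with these data has norm
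\[
\|v(0)\|_{\E^\sigma}\geq\Lambda^{\sigma+1/2}\||\partial_x|^\sigma u^*(0)\|=c_\sigma R^{2\sigma+1},\qquad c_\sigma>0.
\]
This proves (a).

For (b) we use the Galilean invariance of \eqref{kp}. For each $\lambda\in\R$,
\[
v^\lambda(x,y,t)=v(x+\lambda y+\lambda^2t,\,y+2\lambda t,\,t)
\]
is a solution with values in $\E^\infty\cap H^\infty$. By \eqref{dec} and $q_y=r_x$, we have $\|v^\lambda(-T)\|_{H^n}\to R/2$ as $T\to\infty$, for fixed $\lambda$. On the other hand, by Fatou's lemma,
\[
\||\partial_y|^\sigma v^\lambda(0)\|^2=\iint|\mu+\lambda\xi|^{2\sigma}|\widehat{v(0)}(\xi,\mu)|^2\,d\xi d\mu\to\infty\qquad\text{as }\lambda\to\infty.
\]
We choose $\lambda$ large, then $T$ large, and take $\phi=v^\lambda(-T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy, Duke Math. J. 169 (2020).

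\bibitem{BR} F. Bozgan and A. F. Radu, Global well-posedness of KP-I on $\mathbb T^2$ in the energy space, arXiv:2612.48744.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 62 (2009).

\bibitem{Dr} V. S. Dryuma, Analytic solution of the two-dimensional Korteweg--de Vries equation, JETP Lett. 19 (1974).

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Strichartz inequality for orthonormal functions, J. Eur. Math. Soc. 16 (2014).

\bibitem{Gu} Z. Guo, Remark on the low regularity well-posedness of the KP-I equation, preprint (2024).

\bibitem{GM} Z. Guo and L. Molinet, On the well-posedness of the KP-I equation, arXiv:2404.12364.

\bibitem{GPW} Z. Guo, L. Peng, and B. Wang, On the local regularity of the KP-I equation in anisotropic Sobolev space, J. Math. Pures Appl. 94 (2010).

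\bibitem{HIT} B. Harrop-Griffiths, M. Ifrim, and D. Tataru, The lifespan of small data solutions to the KP-I, Int. Math. Res. Not. (2017).

\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, Forum Math. Pi 11 (2023).

\bibitem{IKT} A. D. Ionescu, C. E. Kenig, and D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008); arXiv:0705.4239.

\bibitem{KR} R. R. Kallman and G.-C. Rota, On the inequality $\|f'\|^2\leq4\|f\|\,\|f''\|$, in Inequalities II, Academic Press, 1970.

\bibitem{Ke} C. E. Kenig, On the local and global well-posedness theory for the KP-I equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004).

\bibitem{KVZ} R. Killip, M. Vi\c{s}an, and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018).

\bibitem{KSS} S. Kinoshita, A. Sanwal, and R. Schippa, Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations, arXiv:2408.16348.

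\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018).

\bibitem{KTz} H. Koch and N. Tzvetkov, On finite energy solutions of the KP-I equation, Math. Z. 258 (2008).

\bibitem{LGZZ} C. Lester, A. Gelash, D. Zakharov, and V. Zakharov, Lump chains in the KP-I equation, Stud. Appl. Math. 147 (2021).

\bibitem{Ma} S. V. Manakov, The inverse scattering transform for the time-dependent Schr\"odinger equation and Kadomtsev--Petviashvili equation, Physica D 3 (1981).

\bibitem{MST1} L. Molinet, J.-C. Saut, and N. Tzvetkov, Well-posedness and ill-posedness results for the Kadomtsev--Petviashvili-I equation, Duke Math. J. 115 (2002).

\bibitem{MST2} L. Molinet, J.-C. Saut, and N. Tzvetkov, Global well-posedness for the KP-I equation, Math. Ann. 324 (2002); correction, Math. Ann. 328 (2004).

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

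\bibitem{Sh} S. Shkarin, Operators commuting with the Volterra operator are not weakly supercyclic, Integral Equations Operator Theory 68 (2010).

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I, Funct. Anal. Appl. 8 (1974).

\bibitem{Zh} X. Zhou, Inverse scattering transform for the time dependent Schr\"odinger equation with applications to the KPI equation, Comm. Math. Phys. 128 (1990).

\end{thebibliography}

\end{document}
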